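\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}

\def\crs{\mathrm{cr}}
\def\mcr{\mathrm{mincr}}

\begin{document}

\title[Outerplanar partitions on higher genus surfaces]{Outerplanar partitions for graphs on higher genus surfaces, with polynomial bounds on the edge-width}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The vertices of a planar graph can be split into two sets that induce
outerplanar graphs. We extend this theorem to locally planar graphs on closed
orientable surfaces: it holds in genus $g$ as soon as every non-contractible
cycle has length at least $1600g^2$. We also show that a polynomial dependence
on $g$ is necessary. There are triangulations of genus $g$ whose
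non-contractible cycles all have length at least $g^{1/6-o(1)}$, and which
cannot even be split into two graphs of bounded tree-width. This contrasts with
$5$-colorability and $5$-choosability, for which a logarithmic length is enough.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Outerplanar partitions are one of the simplest ways to break a planar graph
into tree-like pieces. Chartrand, Geller and Hedetniemi~\cite{CGH71} proved
that the vertices of every planar graph can be colored red and blue so that
each color induces an outerplanar graph. It is enough to color the layers of a
breadth-first search alternately, an idea that also underlies Baker's
approximation schemes~\cite{Baker94}. The statement fails on the torus, since
one color class of $K_7$ contains $K_4$. However, many planar coloring theorems
become true again on an arbitrary surface when the \emph{edge-width}, the length
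of a shortest non-contractible cycle, is large. Such graphs are called
\emph{locally planar}. In this article we ask whether locally planar graphs have
outerplanar partitions, and how large the edge-width has to be. We answer the
first question, and determine the answer to the second up to the value of an
exponent.

\subsection{Related Work}

\subsubsection{Partitions into graphs of small tree-width}
The closest earlier work is that of Ding, Oporowski, Sanders and
Vertigan~\cite{DOSV00}. They partition a graph on any surface into two graphs
whose tree-width is bounded by a function of the genus. DeVos et
al.~\cite{DeVos04} extended this to graphs excluding a fixed minor. In both
results the bound grows with the genus.

In the plane, Thomassen~\cite{Tho95} strengthened the theorem of~\cite{CGH71}:
both classes can be chosen with no cycle of length more than three. Knauer,
Rambaud and Ueckerdt~\cite{KRU24} rediscovered this result and examined it on
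surfaces. They showed that it fails for locally planar graphs, because every
$2$-coloring of a triangulation of positive genus has a monochromatic
non-contractible cycle. Their obstruction does not rule out outerplanar classes.
We know of no earlier result deciding that case, nor of a place where it is
explicitly conjectured.

For partitions of the edges, the planar theorem is due to
Gon\c{c}alves~\cite{Gon05}, and bounds on surfaces are given by Xu and
Zha~\cite{XZ15}.

\subsubsection{Coloring locally planar graphs}
Locally planar graphs are $5$-colorable, by a theorem of
Thomassen~\cite{Tho93}, and $5$-choosable, by a theorem of DeVos, Kawarabayashi
and Mohar~\cite{DKM08}. The original proofs need an edge-width exponential in
the genus $g$. Postle and Thomas~\cite{PT18} showed that an edge-width of order
$\log g$ is enough, for these problems and for several others.

\subsubsection{Cutting surfaces along disjoint cycles}
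A standard tool for locally planar graphs is a family of distant cycles whose
removal leaves a planar graph~\cite{Tho93,Yu97}. These constructions also use
exponential edge-width. We rely instead on Schrijver's criterion for disjoint
cycles with prescribed homotopies~\cite{Sch91}. In the opposite direction, Guth,
Parlier and Young~\cite{GPY11} proved that a random surface cannot be cut into
pairs of pants by short curves. This is the source of our lower bound.

\subsection{Contributions}
In Section~\ref{sec:upper} we prove that every graph embedded in the orientable
surface of genus $g\geq1$ with edge-width at least $1600g^2$ has an outerplanar
partition (Theorem~\ref{thm:upper}). The conclusion is exactly the planar one,
with no dependence on the genus. The proof cuts the surface along monochromatic
cycles, and lets each of these cycles touch its own color through at most one
vertex on each side.

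In Section~\ref{sec:lower} we show that, conversely, a partition into two graphs
of small tree-width produces a short decomposition of the surface into pairs of
pants. It follows that an edge-width of $g^{1/6-\varepsilon}$ is not enough, even
if outerplanarity is relaxed to any fixed bound on the tree-width
(Theorem~\ref{thm:lower}). Hence the required edge-width is $g^{\Theta(1)}$.

\section{Outerplanar partitions for planar graphs}

\subsection{Definition}
Graphs are finite and simple. We write $G[X]$ for the subgraph of $G$ induced by
$X$, and we call $X$ connected or outerplanar if $G[X]$ is.

\begin{definition}
An \textbf{outerplanar partition} of a graph is a coloring of its vertices in
red and blue such that both color classes are outerplanar.
\end{definition}

We use two classical properties. The second holds because contracting $U$ gives
a vertex adjacent to all of $X$.

\begin{fact}\label{fact:blocks}
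A graph is outerplanar if and only if all its blocks are.
\end{fact}

\begin{fact}\label{fact:apex}
Let $U$ and $X$ be disjoint vertex sets in a planar graph. If $U$ is connected
and every vertex of $X$ has a neighbor in $U$, then $X$ is outerplanar.
\end{fact}

\subsection{Computation of outerplanar partitions for planar graphs}
We need the layering argument in a form where the search starts from a connected
set.

\begin{lemma}[Layers]\label{lem:layers}
Let $U$ be a non-empty connected set in a connected planar graph, and let $L_i$
be the set of vertices at distance $i$ from $U$. Then
$L_1\cup L_3\cup\cdots$ and $L_2\cup L_4\cup\cdots$ are outerplanar, and there is
no edge between $U$ and the second set.
\end{lemma}
\begin{proof}
For $i\geq1$, Fact~\ref{fact:apex} applies to $L_i$ and the connected set
$U\cup L_1\cup\cdots\cup L_{i-1}$. No edge joins two layers whose indices differ
by two or more.
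\end{proof}

The starting sets will be assembled with the following observation.

\begin{lemma}[Three terminals]\label{lem:tripod}
In a connected graph, any set of at most three vertices is contained in a
connected outerplanar set.
\end{lemma}
\begin{proof}
Take a shortest path $P$ between two of the vertices. If a third one is not on
$P$, take a shortest path from it to $P$ and delete the last vertex. This leaves
an induced path $Q$ in which only the final vertex $q$ has neighbors on $P$. The
set $V(P)\cup\{q\}$ induces a subgraph of a fan, and $Q$ hangs from $q$. We
conclude by Fact~\ref{fact:blocks}.
\end{proof}

\section{Concepts of topological graph theory}

\subsection{Graphs on surfaces, triangulations, cutting systems}
From now on $S$ is a closed orientable surface of genus $g\geq1$, and homotopy
means free homotopy. We refer to~\cite{MT01,FM12} for standard facts on embedded
graphs and on curves. In a graph of edge-width at least $w$, every closed walk of
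length less than $w$ is contractible. A \emph{triangulation} is a simple graph
embedded in $S$ whose faces are disks bounded by three edges. The neighbors of a
vertex of a triangulation form a cycle around it.

The following reduction is standard.

\begin{lemma}\label{lem:triangulate}
Let $w\geq3$. A graph $G$ embedded in $S$ with edge-width at least $w$ is a
subgraph of a triangulation of $S$ with edge-width at least $w$.
\end{lemma}
\begin{proof}
Add edges to $G$, allowing loops and parallel edges, until all faces are disks.
Replace each new edge by a path of length $w$. Every new cycle has length at
least $w$, so we may assume that all faces of $G$ are disks.

Inside each face draw $w$ concentric cycles, each a copy of the boundary walk.
Join corresponding vertices of consecutive copies, the boundary walk being the
first copy. Put a vertex of degree four in each resulting quadrangle, and a
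vertex joined to the innermost cycle in the center. This gives a triangulation.

A cycle that avoids $G$ lies in a disk. A cycle of length less than $w$ that
meets $G$ avoids the centers. Pushing it to the boundaries of the faces gives a
homotopic closed walk of $G$ that is no longer, so it is contractible.
\end{proof}

A \emph{pair of pants} is a sphere with three holes.

\begin{definition}
A \textbf{cutting system} is a family of pairwise disjoint simple closed curves
that cut $S$ into disks, annuli and pairs of pants. It is a \textbf{pants
decomposition} if all the pieces are pairs of pants.
\end{definition}

\begin{lemma}\label{lem:clean}
The non-contractible curves of a cutting system form a cutting system with no
disk. If $g\geq2$, keeping one of them in each homotopy class gives a pants
decomposition.
\end{lemma}
\begin{proof}
Each contractible curve bounds a disk, and the maximal such disks are disjoint.
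Erasing the curves in one of them, including its boundary, fills a hole of the
adjacent piece. Hence all pieces remain spheres with at most three holes. No
final piece is a disk, since its boundary would be contractible, and none is a
sphere, since $g\geq1$. The second statement holds because two disjoint homotopic
non-contractible curves bound an annulus.
\end{proof}

\subsection{Handle operators}\label{sec:handles}
We obtain cutting systems by growing a subsurface one edge at a time. We describe
this with split and merge operations, as in the traversal of Castelli Aleardi,
Fusy and Lewiner~\cite{CFL09}.

Let $T$ be a triangulation and $F\subseteq E(T)$. Denote by $N(F)$ a regular
neighborhood of the spanning subgraph with edge set $F$. It consists of a disk
for each vertex and a strip for each edge of $F$. Its boundary curves run along
the facial walks of this subgraph.

Now add an edge $e\notin F$. If its strip is attached to two different boundary
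curves, it \emph{merges} them into one. Otherwise, as $S$ is orientable, it
\emph{splits} one boundary curve into two. In both cases $N(F\cup\{e\})$ is
obtained, up to isotopy, by gluing a pair of pants to $N(F)$ along the old curve
or curves. We say that $e$ \emph{creates} the remaining one or two boundary
curves of this pair of pants. The next lemma follows at once.

\begin{lemma}\label{lem:handles}
Start with a forest $F_0$ and add edges one at a time, reaching a set $F$. If
every component of $S\setminus N(F)$ is a disk or an annulus, then the boundary
curves of $N(F_0)$ and the created curves form a cutting system.
\end{lemma}

\section{Outerplanar partitions for graphs of arbitrary genus}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Every graph embedded in the orientable surface of genus $g\geq1$ with edge-width
at least $1600g^2$ has an outerplanar partition.
\end{theorem}

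By Lemma~\ref{lem:triangulate} it is enough to consider a triangulation $T$ of
edge-width $w\geq1600g^2$. The proof has four steps. Lemma~\ref{lem:bands}
provides disjoint wide annuli that cut the surface into simple pieces.
Lemma~\ref{lem:equator} finds a suitable induced cycle in each annulus.
Lemma~\ref{lem:region} colors the regions between these cycles, and
Section~\ref{sec:glue} puts the regions together.

\subsection{Finding disjoint bands}
For closed curves $\gamma$ and $D$, let $\mcr(\gamma,D)$ be the least number of
intersections between curves homotopic to $\gamma$ and to $D$. Let $\crs(T,D)$ be
the number of intersections of $D$ with $T$. Both are counted with multiplicity.

\begin{fact}[Schrijver~\cite{Sch91}]\label{fact:schrijver}
Let $\gamma_1,\ldots,\gamma_t$ be pairwise disjoint non-contractible simple
closed curves on $S$. Suppose that
$$\crs(T,D)>\sum_{i=1}^t\mcr(\gamma_i,D)$$
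for every non-contractible closed curve $D$. Then $T$ has pairwise
vertex-disjoint cycles homotopic to $\gamma_1,\ldots,\gamma_t$.
\end{fact}

Schrijver's full criterion asks for the weak inequality for all closed curves,
and for the strict one for the curves that he calls doubly odd. For a
contractible curve the right-hand side is zero, and a curve inside a face is not
doubly odd. So the form above is a special case.

To apply it, we choose curves that are made of few shortest paths.

\begin{lemma}\label{lem:system}
There is a cutting system of non-contractible curves $\gamma_1,\ldots,\gamma_t$
with the following property. Each $\gamma_i$ is homotopic to a closed walk that
is a concatenation of $s_i$ shortest paths of $T$, and $\sum_i s_i\leq18g^2$.
\end{lemma}
\begin{proof}
Let $F_0$ be a breadth-first spanning tree. By the tree--cotree
decomposition~\cite{Epp03}, there are $2g$ edges $e_1,\ldots,e_{2g}$ whose
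addition to $F_0$ gives a subgraph with a single face, which is a disk. Apply
Lemmas~\ref{lem:handles} and~\ref{lem:clean} to this sequence.

The boundary of $N(F_0)$ is contractible and is discarded. The curves created by
$e_j$ follow facial walks of $F_0\cup\{e_1,\ldots,e_j\}$. Together they traverse
edges outside $F_0$ at most $2j$ times. Between two such traversals the walk stays
in the tree. It can therefore be replaced by the tree path to the root followed by
the tree path from the root, and both are shortest paths. Counting each traversed
edge as one more shortest path, we get
$\sum_i s_i\leq\sum_{j=1}^{2g}6j=6g(2g+1)\leq18g^2$.
\end{proof}

\begin{lemma}[Few crossings]\label{lem:crossings}
Let $\gamma$ be a non-contractible simple closed curve, homotopic to a
concatenation $\Gamma=Q_1\cdots Q_s$ of shortest paths of $T$. Then every
non-contractible closed curve $D$ satisfies
$$\mcr(\gamma,D)\leq\frac{4s}{w}\,\crs(T,D).$$
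\end{lemma}
\begin{proof}
Let $r=\crs(T,D)$, which we may assume finite. Move each intersection point of
$D$ with $T$ to a vertex, along the edge that contains it. Consecutive points stay
on a common triangle, so $D$ is homotopic to a closed walk $W$ of length at most
$r$. In particular $r\geq w$. Put $\ell=\lfloor(w-1)/2\rfloor$ and cut $W$ into at
most $\lceil r/\ell\rceil$ subwalks of length at most $\ell$. Since $r>2\ell$ and
$w\geq8$,
$$\lceil r/\ell\rceil\leq\frac{3r}{2\ell}\leq\frac{3r}{w-2}\leq\frac{4r}{w}.$$

Give $S$ a metric of constant curvature, and let $\gamma^*$ and $D^*$ be closed
geodesics homotopic to $\gamma$ and $D$. If they do not cross transversally, then
$\mcr(\gamma,D)=0$. Otherwise, fix a lift $\widetilde D$ of $D^*$ to the universal
cover, and let $\tau$ be the deck transformation given by one turn around $D^*$.
The number of crossings of $D^*$ with $\gamma^*$ is the number of
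$\langle\tau\rangle$-orbits of lifts of $\gamma^*$ that cross $\widetilde D$. We
bound this number.

Lift the two homotopies. We get a $\tau$-invariant lift $\widetilde W$ of $W$ at
bounded distance from $\widetilde D$. Likewise, each lift of $\gamma^*$
corresponds to a lift of $\Gamma$ at bounded distance from it. If a lift of
$\gamma^*$ crosses $\widetilde D$, then the corresponding lift of $\Gamma$ meets
$\widetilde W$, necessarily in a vertex. After applying a power of $\tau$, this
vertex lies in one fixed period of $\widetilde W$. It thus lies on one of the at
most $4r/w$ lifted subwalks in that period, and on a lift of some $Q_b$. This lift
of $Q_b$ determines the lift of $\Gamma$, and hence the lift of $\gamma^*$.

It remains to show that a lifted subwalk meets at most one lift of $Q_b$. Suppose
that it meets such lifts at $\tilde u$ and $\tilde v$, with projections $u$ and
$v$. The part of the subwalk between them has length at most $\ell$. As $Q_b$ is a
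shortest path, its part between $u$ and $v$ also has length at most $\ell$. These
two parts form a closed walk of length at most $2\ell<w$, which is contractible.
Therefore the lift of $Q_b$ through $\tilde u$ passes through $\tilde v$.
\end{proof}

\begin{definition}
A \textbf{band} is a closed annulus of $S$ that contains $11$ pairwise
vertex-disjoint non-contractible cycles $Z_1,\ldots,Z_{11}$ of $T$, in this
order, and is bounded by $Z_1$ and $Z_{11}$.
\end{definition}

Any path from $Z_6$ to a vertex outside the interior of the band has length at
least $5$.

\begin{lemma}[Bands]\label{lem:bands}
There is a family of pairwise disjoint bands, each labeled red or blue, with the
following properties.
\begin{itemize}
\item The closures of the components of the rest of $S$, called \emph{cores}, are
annuli and pairs of pants.
\item The bands come in pairs, one red and one blue. The two bands of a pair are
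the two neighbors of an annular core, called the \emph{middle core} of the pair.
The other side of each band is not a middle core.
\end{itemize}
\end{lemma}
\begin{proof}
Replace each curve of Lemma~\ref{lem:system} by $22$ parallel copies. By
Lemma~\ref{lem:crossings}, for a non-contractible curve $D$, the sum in
Fact~\ref{fact:schrijver} is at most
$$22\cdot18g^2\cdot\frac4w\,\crs(T,D)=\frac{1584g^2}{w}\,\crs(T,D)<\crs(T,D).$$
Hence $T$ contains disjoint cycles homotopic to all these curves. Two systems of
disjoint non-contractible simple closed curves that are homotopic curve by curve
are ambient isotopic, up to reordering parallel curves. So the cycles are arranged
like the curves, in groups of $22$ consecutive parallel cycles. In each group the
first $11$ cycles give a red band and the last $11$ a blue band.
\end{proof}

\subsection{Equators and stems}

\begin{definition}
An \textbf{equator} of a band is an induced non-contractible cycle $C$ of $T$ in
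the interior of the band. Let $Z$ be one of $Z_1,Z_{11}$. A \textbf{stem} of $C$
toward $Z$ is a path $x_0x_1\cdots x_m$ in the band, disjoint from $C$, with
$m\geq1$ and $x_m\in Z$, such that:
\begin{itemize}
\item $x_0$, the \textbf{foot}, has either exactly one neighbor on $C$, or
exactly two, which are adjacent;
\item none of $x_1,\ldots,x_m$ has a neighbor on $C$.
\end{itemize}
\end{definition}

An equator separates $Z_1$ from $Z_{11}$ within the band. A stem toward $Z$ lies
on the same side of it as $Z$.

\begin{lemma}\label{lem:stem}
Let $C$ be an equator whose vertices are all within distance $1$ of $Z_6$. Let $e$
be an edge of $C$ and $Z\in\{Z_1,Z_{11}\}$. Then there is an equator $C'$
containing $e$, with a stem toward $Z$ whose foot is not adjacent to both ends of
$e$. Moreover, $C'$ has at most one vertex outside $C$, and such a vertex is a
neighbor of $C$ on the side of $Z$.
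\end{lemma}
\begin{proof}
Let $A$ be the annulus between $C$ and $Z$. Call a vertex $p\in A\setminus C$
\emph{exposed} if it has a neighbor on $C$, and is joined to $Z$ by a path in $A$
whose other vertices are at distance at least $2$ from $C$. Every path from $C$ to
$Z$ in $A$ contains an exposed vertex, namely its last vertex within distance $1$
of $C$. An exposed vertex is interior to $A$ and is surrounded by a cycle, so it
cannot separate $C$ from $Z$ by itself. Hence there are at least two exposed
vertices.

Suppose that an exposed vertex $p$ has at least two neighbors on $C$. Its edges to
$C$ cut $A$ into disks and one region containing $Z$. Let $\Delta_p$ be the union
of the disks. It is a disk bounded by two edges at $p$ and by a subpath of $C$,
which we call the \emph{span} of $p$. If $p$ has only one neighbor on $C$, its span
is that vertex.

At most one exposed vertex has $e$ in its span. Indeed, suppose that $p$ and $p'$
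both do. The disks $\Delta_p$ and $\Delta_{p'}$ share the triangle of $A$ incident
to $e$, and their boundaries do not cross. So they are nested, say with $p'$ in the
interior of $\Delta_p$. But $Z$ is outside $\Delta_p$, and all vertices on the
boundary of $\Delta_p$ are within distance $1$ of $C$. Then $p'$ is not exposed, a
contradiction.

Choose an exposed vertex $p$ whose span does not contain $e$. Let
$px_1\cdots x_m$ be a shortest path witnessing that $p$ is exposed. As $Z$ is at
distance at least $4$ from $C$, we have $m\geq3$.

Suppose first that $p$ has exactly one neighbor on $C$, or exactly two, which are
adjacent. Take $C'=C$ and the stem $px_1\cdots x_m$. If $p$ has two neighbors on
$C$, the triangle that they form with $p$ is contractible, because $w>3$. So the
edge between them is the span of $p$, and it differs from $e$.

Otherwise, let $a,b$ be the ends of the span. Let $C'$ consist of the path $apb$
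and the arc of $C$ from $a$ to $b$ other than the span. This cycle contains $e$. It
is non-contractible, because it bounds an annulus with $Z$. The span has at least
two edges by the case assumption, and so does the other arc, since $w>3$. As $C$ is
induced, $a$ and $b$ are not adjacent. Also $p$ has no neighbor in the interior of
the arc. Thus $C'$ is induced. The only neighbor of $x_1$ on $C'$ is $p$. By
minimality of the path, none of $x_2,\ldots,x_m$ is adjacent to $p$. Hence
$x_1\cdots x_m$ is the required stem.
\end{proof}

\begin{lemma}[Equators]\label{lem:equator}
Every band has an equator $C$ with one stem toward $Z_1$ and one toward $Z_{11}$,
such that:
\begin{enumerate}
\item all vertices within distance $2$ of $C$ lie in the interior of the band;
\item the vertices of $C$ and the two feet form an outerplanar set.
\end{enumerate}
\end{lemma}
\begin{proof}
A shortest non-contractible cycle of $T[V(Z_6)]$ is induced, so it is an equator.
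Apply Lemma~\ref{lem:stem} to it toward $Z_1$, with any edge. We get an equator
$C'$ and a stem with foot $y$. Let $e$ be an edge of $C'$ that contains all
neighbors of $y$ on $C'$. Apply the lemma again to $C'$ and $e$, toward $Z_{11}$.
We get an equator $C$ containing $e$ and a stem with foot $y'$.

If $C$ has a vertex outside $C'$, then $C'$ separates it from the first stem. So
the first stem is also a stem of $C$. All vertices of $C$ are within distance $2$
of $Z_6$, which gives (1).

The feet are on opposite sides of $C$, hence not adjacent. Each is either pendant
or forms a triangle with an edge of $C$. If both form triangles, then the edge used
by $y$ is $e$ and the edge used by $y'$ is not. This gives (2).
\end{proof}

\subsection{Coloring the regions}
Fix an equator and two stems in each band, as in Lemma~\ref{lem:equator}. Color
the vertices of each equator with the label of its band. The equators cut $S$ into
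\emph{regions}. Each region contains one core, and is an annulus or a pair of
pants. By Lemma~\ref{lem:bands}, its boundary equators are distinct. For a boundary
equator $C$ of a region $R$, denote by $y_C$ the foot of the stem of $C$ that lies
in $R$.

\begin{lemma}[Regions]\label{lem:region}
The vertices in the interior of a region $R$ have an outerplanar partition with the
following property. For each boundary equator $C$, no neighbor of $C$ in the
interior of $R$ has the color of $C$, except possibly $y_C$.
\end{lemma}
\begin{proof}
Let $T_R$ be the part of $T$ drawn in $R$, with each boundary equator $C$
contracted to a vertex $v_C$. It is a connected planar graph. Let $L_C$ be the set
of neighbors of $v_C$. We construct a connected set $U$ from which to start the
layering.

\smallskip
\emph{Terminals.} If $C$ is blue, its terminal is $p_C=y_C$. If $C$ is red, its
terminal $p_C$ is the last vertex of its stem at distance exactly $2$ from $C$. It
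exists, since the second vertex of the stem is at that distance. In both cases,
call \emph{tail} the part of the stem from $p_C$ onward.

The vertices of the core and of the tails form a connected set. By
Lemma~\ref{lem:tripod}, it has a connected outerplanar subset $X$ that contains the
terminals, of which there are at most three. The choice of the terminals,
Lemma~\ref{lem:equator}(1) and the disjointness of the bands give:
\begin{itemize}
\item[(a)] if $C$ is blue, then $X\cap L_C=\{y_C\}$;
\item[(b)] if $C$ is red, then $X\cap L_C=\emptyset$, and $p_C$ is the only vertex
of $X$ with a neighbor in $L_C$;
\item[(c)] the sets $L_C$ of different equators are disjoint, and no edge joins two
of them.
\end{itemize}

\emph{Opening the layer of a red equator.} Let $C$ be red. If $p_C$ has a neighbor
in $L_C$ other than $y_C$, put $L'_C=L_C\setminus\{y_C\}$. Otherwise put
$L'_C=L_C$. In both cases $p_C$ has a neighbor in $L'_C$.

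We claim that $L'_C\cup\{p_C\}$ is outerplanar. In the first case, consider the set
formed by $v_C$ and the vertices of the stem before $p_C$. It is connected and
disjoint from $L'_C\cup\{p_C\}$. Each vertex of $L'_C\cup\{p_C\}$ has a neighbor in
it, so Fact~\ref{fact:apex} applies. In the second case $L_C$ is outerplanar by
Fact~\ref{fact:apex}, and $p_C$ is a pendant vertex attached to it.

\smallskip
\emph{The coloring.} Let
$$B=X\cup\bigcup_{C\text{ red}}L'_C.$$
By (b) and (c), the graph $T[B]$ is obtained from $T[X]$ by gluing each graph
$T[L'_C\cup\{p_C\}]$ at the single vertex $p_C$. So $B$ is outerplanar, by
Fact~\ref{fact:blocks}.

Let $U$ consist of $B$ and all the vertices $v_C$. It is connected in $T_R$.
Indeed, for blue $C$ the vertex $v_C$ is adjacent to $y_C\in X$. For red $C$ it is
adjacent to all of $L'_C$, which contains a neighbor of $p_C\in X$.

Color $B$ blue. Color each remaining interior vertex red if its distance from $U$
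in $T_R$ is odd, and blue if it is even. By Lemma~\ref{lem:layers}, this is an
outerplanar partition of the interior vertices.

If $C$ is red, then all of $L_C$ except possibly $y_C$ lies in $B$ and is blue. If
$C$ is blue, then by (a) and (c) the vertices of $L_C\setminus\{y_C\}$ are outside
$U$. They are at distance $1$ from $U$, so they are red.
\end{proof}

\subsection{Gluing the regions}\label{sec:glue}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Color every region by Lemma~\ref{lem:region}, and fix one of the two colors. For a
region $R$, let $H_R$ be the graph induced by its interior vertices of that color.
For an equator $C$ of that color, let $H_C$ be the graph induced by $C$ and by
those of its two feet that have this color. All these graphs are outerplanar, by
Lemmas~\ref{lem:region} and~\ref{lem:equator}(2).

No edge joins two different equators, or the interiors of two different regions.
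By Lemma~\ref{lem:region}, the graph induced by the color class is therefore the
union of the graphs $H_R$ and $H_C$. Two of them can meet only if they are of the
form $H_R$ and $H_C$ with $C$ on the boundary of $R$. They then share at most one
vertex.

Consider the incidence graph between the regions and the equators of the fixed
color. Each such equator has two neighbors in it. One is the region containing its
middle core. That region is a leaf, because its other equator has the opposite
color. So no cycle of the incidence graph passes through an equator, and this graph
is a forest.

It follows that each block of the color class lies in a single $H_R$ or $H_C$. By
Fact~\ref{fact:blocks}, the color class is outerplanar.
\end{proof}

\emph{Remark~1.} Apart from the inequality $w>3$, the edge-width was used only to
find the bands. So any triangulation of edge-width at least $4$ that has bands as
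in Lemma~\ref{lem:bands} has an outerplanar partition.

\section{Application of pants decompositions to a lower bound}\label{sec:lower}

We have obtained a partition from a cutting system. We now go in the other
direction, and show that a partition forces a short cutting system. This yields the
following result.

\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ there is $g_0$ such that, for all integers $g\geq g_0$
and $1\leq w\leq g$, the following holds. There is a triangulation of the
orientable surface of genus $g$, of edge-width at least $w$, such that every
partition of its vertices into two sets inducing graphs of tree-width at most $k$
satisfies
$$k+1\geq\frac{g^{1/6-\varepsilon}}{w}.$$
\end{theorem}

\subsection{From a partition to a cutting system}

\begin{lemma}\label{lem:short}
Let $T$ be a triangulation with $n$ vertices and maximum degree $\Delta$. Suppose
that its vertices are $2$-colored so that both classes induce graphs of tree-width
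at most $k$. Then $S$ has a cutting system whose curves are homotopic to closed
walks of $T$ of total length at most
$$(k+1)\,\Delta^2\,n\,(1+\log_2n).$$
\end{lemma}
\begin{proof}
Let $F$ be the set of monochromatic edges. Outside $N(F)$, a monochromatic triangle
leaves a disk. Any other triangle has exactly two bichromatic edges, and leaves a
rectangle joining them. These rectangles are glued end to end along the bichromatic
edges, and they form annuli because $S$ is orientable. Hence
Lemma~\ref{lem:handles} applies with $F_0=\emptyset$, for any order on $F$.

We choose the order recursively, starting from each component of each color class.
Let $W$ be the current connected set. As $T[W]$ has tree-width at most $k$, there
is a non-empty set $K\subseteq W$ of size at most $k+1$ such that each component of
$T[W\setminus K]$ has at most $|W|/2$ vertices~\cite{RS86}. First process these
components. Then add the edges of $T[W]$ that have an end in $K$.

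There are at most $(k+1)\Delta$ edges of this last kind. When one of them is added,
no edge leaving $W$ is present yet. The curves that it creates thus follow facial
walks of a subgraph of $T[W]$. These walks have total length at most
$2|E(T[W])|\leq\Delta|W|$. So $W$ contributes at most $(k+1)\Delta^2|W|$ to the
total length.

Each vertex belongs to at most $1+\log_2n$ of the sets $W$. The boundary curves of
$N(\emptyset)$ are homotopic to walks of length zero. The bound follows.
\end{proof}

\subsection{Triangulations with no short cutting system}
We use two theorems about a random closed hyperbolic surface of genus $g$, drawn
according to the Weil--Petersson volume. The \emph{systole} of a surface is the
length of a shortest non-contractible closed curve.

\begin{fact}[Guth, Parlier and Young~\cite{GPY11}]\label{fact:gpy}
For every $\varepsilon>0$, with probability tending to $1$ as $g\to\infty$, every
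pants decomposition of the surface has total length at least $g^{7/6-\varepsilon}$.
\end{fact}

\begin{fact}[Mirzakhani~\cite{Mir13}]\label{fact:mir}
There is a constant $\sigma\in(0,1]$ such that, for all large $g$, the systole is
at least $\sigma$ with probability at least $1/2$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By these two facts, for large $g$ we can give $S$ a hyperbolic metric of systole at
least $\sigma$ in which every pants decomposition has total length at least
$g^{7/6-\varepsilon/2}$.

Put $\delta=\sigma/(100w)$. Take a maximal set of points at pairwise distance at
least $\delta$. Every point of $S$ is within distance $\delta$ of this set. Its
Delaunay cells are therefore convex polygons inscribed in circles of radius at most
$\delta$. Triangulate them by diagonals. All edges have length at most $2\delta$,
far below the systole, so the resulting graph is simple and is a triangulation $T$.
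Its edge-width is at least $\sigma/(2\delta)\geq w$.

The open disks of radius $\delta/2$ around the vertices are disjoint and embedded.
Those around the neighbors of a vertex lie within distance $5\delta/2$ of it. Hence
the maximum degree of $T$ is bounded by an absolute constant. Since $S$ has area
$4\pi(g-1)$, the number of vertices is $n\leq16g/\delta^2=O(gw^2)$.

Suppose that $T$ has a partition into two graphs of tree-width at most $k$. By
Lemmas~\ref{lem:short} and~\ref{lem:clean}, there is a pants decomposition whose
curves are homotopic to walks with $O((k+1)\,n\log n)$ edges in total. Replace each
curve by the closed geodesic in its homotopy class. This gives a pants decomposition
that is no longer than these walks. As $w\leq g$, we obtain
$$g^{7/6-\varepsilon/2}\leq2\delta\cdot O\big((k+1)\,n\log n\big)
=O\big((k+1)\,g\,w\log g\big),$$
with absolute constants. For large $g$ this gives $k+1\geq g^{1/6-\varepsilon}/w$.
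\end{proof}

\begin{corollary}
Let $w(g)$ be the least integer such that every graph embedded in the orientable
surface of genus $g$ with edge-width at least $w(g)$ has an outerplanar partition.
Then
$$g^{1/6-o(1)}\leq w(g)\leq1600g^2.$$
For every fixed $k\geq2$, the same bounds hold for partitions into two graphs of
tree-width at most $k$.
\end{corollary}
\begin{proof}
Outerplanar graphs have tree-width at most $2$. So the upper bounds follow from
Theorem~\ref{thm:upper}. For the lower bounds, apply Theorem~\ref{thm:lower} with
$0<\varepsilon<1/6$ and $w=\lfloor g^{1/6-\varepsilon}/(k+2)\rfloor$.
\end{proof}

\emph{Remark~2.} For large $g$ these triangulations are $5$-choosable,
by~\cite{PT18}. Every ball of radius $g^{1/6-o(1)}$ in them is planar and has an
outerplanar partition. The obstruction is therefore global.

\section{Conclusion and perspectives}

We have shown that locally planar graphs on orientable surfaces split into two
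outerplanar graphs, and that the edge-width needed is polynomial in the genus. The
following questions are not settled here.

\subsubsection*{The exponent}
Our bounds leave a gap between $1/6$ and $2$. Both come from statements about
cutting systems alone. The upper bound would improve with a system made of fewer
shortest paths than in Lemma~\ref{lem:system}. The lower bound would improve with
surfaces whose pants decompositions are longer than in Fact~\ref{fact:gpy}.

\subsubsection*{Further extensions}
We have not treated non-orientable surfaces, where a cutting system must also
contain one-sided curves. Nor do we know whether $K_7$ is the only obstruction to
an outerplanar partition on the torus.

\subsubsection*{Partitions of the edges}
It would be interesting to know whether the edges of a locally planar graph can be
split into two outerplanar graphs, as in Gon\c{c}alves's theorem~\cite{Gon05}. For
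arbitrary projective-planar graphs this was asked by Su, Kanno and VanHeeswijk
(see~\cite{XZ15}).

\end{document}
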